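\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
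\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\hilb}{\operatorname{Hilb}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Failure of $S$-duality for Euler characteristics]{The failure of $S$-duality for Euler characteristics of moduli spaces of sheaves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $S$-duality conjecture predicts that the Euler characteristics of the moduli spaces of stable sheaves on a projective surface generate a modular form, or at least an almost modular one. We disprove it. In rank 3, on a K3 surface blown up at one point, the generating series involves the divisor function $\sum d(n)q^n$. It cannot be built from quasimodular forms, mock modular forms and rational functions of $q$. In rank 2, on a rational surface, we prove that the series is mock modular if and only if all the moduli spaces are unobstructed. We also find rank 2 counterexamples to modularity in every birational class of simply connected surfaces, and on surfaces with ample canonical class.
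\end{abstract}
\maketitle

\section{Introduction}

$S$-duality predicts that $N=4$ supersymmetric Yang--Mills theory transforms in a simple way when its coupling constant $\tau$ is replaced by $-1/\tau$. Vafa and Witten \cite{VW} tested this on compact four-manifolds. They argued that, if a certain vanishing theorem holds, the partition function generates the Euler characteristics of the instanton moduli spaces, so that this series must be modular. In algebraic geometry the conclusion, without the hypothesis, became the \emph{$S$-duality conjecture}: on a projective surface, the generating series of the Euler characteristics of the moduli spaces of stable sheaves is modular, or at least almost modular. See \cite{Got09}, and the introduction of \cite{Tod15}, where it is recorded as an open problem. The evidence includes the case of rank 1 \cite{Got90}, computations on rational surfaces \cite{Kly,Got99,Man}, and the blow-up formula \cite{LQ}.

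Gholampour and Sheshmani \cite{GS} studied the question through the 2-dimensional sheaves on the total space of the canonical bundle of $\P^2$. Their first step is that every semistable sheaf there is scheme theoretically supported on the zero section. This is the vanishing theorem, and it turns Donaldson--Thomas invariants into Euler characteristics. In this article we find out what becomes of the Euler characteristics when that step fails.

Let $S$ be a simply connected smooth complex projective surface, with canonical class $K$ and Euler characteristic $e$. Let $H$ be an ample divisor, and fix $r\geq1$ and $c\in\Pic S$ with $\gcd(r,c\cdot H)=1$.
\begin{itemize}
\item $\M_H(r,c,c_2)$ is the moduli space of $\mu$-stable torsion-free sheaves on $S$ with rank $r$ and Chern classes $c,c_2$.
\item $\N_H(r,c,c_2)$ is the moduli space of $\mu$-stable Higgs sheaves $(\F,\phi\colon\F\to\F\otimes K)$ with these invariants and with $\phi$ nilpotent. These are the stable 2-dimensional sheaves on $X=\operatorname{Tot}(K)$ that are set theoretically supported on $S$.
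\end{itemize}
With $q=e^{2\pi i\tau}$ and $\Delta=c_2-\frac{r-1}{2r}c^2$, put
\[
Z^H_{r,c}=\sum_{c_2}\chi(\M_H(r,c,c_2))\,q^{\Delta-\frac{re}{24}},\qquad
\tZ^H_{r,c}=\sum_{c_2}\chi(\N_H(r,c,c_2))\,q^{\Delta-\frac{re}{24}}.
\]

The conjecture does not specify what ``almost'' means, so we give the word a very weak meaning. Let $\cP$ be the ring of holomorphic functions on the upper half plane that are Laurent series in some $q^{1/N}$, with finite polar part. Let $\cS$ be the ring of functions $s$ that are holomorphic on some half plane $\operatorname{Im}\tau\geq y_0$ and have there, uniformly as $|\tau|\to\infty$, an asymptotic expansion $\hat s\in\KK=\bigcup_N\CC((\tau^{-1/N}))$. We call $f$ \emph{almost modular} if, for $\operatorname{Im}\tau\gg0$,
\begin{equation}\label{eq:almost}
f(-1/\tau)=\sum_{i=1}^n s_i(\tau)u_i(\tau),\qquad s_i\in\cS,\quad u_i\in\cP .
\end{equation}
Let $\cR$ be the $\CC$-algebra generated by the Eisenstein series $E_2$ and by the mixed mock modular forms of all weights and levels (Definition \ref{def:mock}). Every element of $\cR$ is almost modular, and so is every linear combination of such elements whose coefficients are rational functions of $q^{1/N}$.

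We write $\eta$ for the Dedekind eta function and $\dd(q)=\sum_{a,b\geq1}q^{ab}$ for the generating series of the number of divisors.

\begin{theorem}\label{thm:3}
Let $S$ be the blow-up of a projective K3 surface at a point, and let $H$ be an ample divisor of degree 1 on the exceptional curve. If $c\cdot H$ is not divisible by 3, then $Z^H_{3,c}$ is not almost modular.

More precisely, if $c\cdot H\equiv-1\pmod 3$ then
\begin{equation}\label{eq:main}
Z^H_{3,c}=\tZ^H_{3,c}-\frac{(1-q)^e}{\eta^{3e}}\sum_\zeta\Big(2e\,\dd(q)-\frac{eq}{1-q}-\chi(\O_S(-\zeta))\Big)q^{\frac{K\zeta-K^2-\zeta^2}{3}}-\frac{R}{\eta^{3e}} .
\end{equation}
The sum is over $\zeta\in c-K+3\Pic S$ with $\zeta\cdot H=1$, and $R$ is a rational function of $q^{1/3}$.
\end{theorem}

In rank 2 the failure is milder, and on rational surfaces we can say exactly when it occurs.

\begin{theorem}\label{thm:2}
Let $S$ be a rational surface and let $c\cdot H$ be odd. Then $Z^H_{2,c}$ is almost modular, and the following are equivalent.
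\begin{enumerate}
\item $Z^H_{2,c}$ is a mixed mock modular form of weight $-e/2$.
\item $q^aZ^H_{2,c}\in\cR$ for some $a\in\Q$.
\item There is no $\xi\in c+2\Pic S$ with $\xi\cdot H>0$ and $h^0(K-\xi)>0$.
\item $\Ext^2(\F,\F)=0$ for every $c_2$ and every $\F\in\M_H(2,c,c_2)$.
\end{enumerate}
\end{theorem}

So in this setting the vanishing theorem is necessary for modularity as well as sufficient. The same argument applies to other surfaces.

\begin{corollary}\label{cor:all}
Every simply connected projective surface has a blow-up carrying classes $c,H$, with $H$ ample and $c\cdot H$ odd, such that $q^aZ^H_{2,c}\notin\cR$ for all $a\in\Q$. Such classes also exist on every smooth surface of degree at least 5 in $\P^3$ that contains a line.
\end{corollary}

We prove these results by comparing $Z$ with $\tZ$. The series $\tZ$ is controlled by the wall-crossing formula of Joyce \cite{Joy} and the blow-up formula of Toda \cite{Tod15}. The difference $\tZ-Z$ counts the $\CC^*$-fixed Higgs sheaves with $\phi\neq0$, which were studied in \cite{TT1,GSY}. The closest earlier observation is due to Tanaka and Thomas \cite{TT1,TT2}, who met a non-modular factor $(1-q)^e$ in the contribution of one series of such fixed components. G\"ottsche \cite{Got96} computed the wall-crossing of $Z$ in rank 2 across the walls where no obstructions occur. We do not know of an earlier proof that a full series $Z$ fails to be mock modular, nor of an earlier appearance of $\dd(q)$ in this problem.

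Our results concern topological Euler characteristics in ranks 2 and 3. They do not contradict the conjectures for virtual invariants \cite{TT1,GK}. Nor do they settle the modularity of the Donaldson--Thomas invariants of compact Calabi--Yau threefolds, which motivated \cite{GS}.

\section{Proof of Theorem \ref{thm:3}}

We write $(q)_\infty=\prod_{n\geq1}(1-q^n)$, $\hom=\dim\Hom$, and $|Y|$ for the length of a finite scheme $Y$. The symbol $\int d\chi$ denotes integration with respect to the Euler characteristic. We freely use that the Euler characteristic is preserved by constructible bijections and by passing to the fixed locus of a torus.

We start with the functions involved.

\begin{defn}[cf.\ \cite{DMZ}]\label{def:mock}
Let $g$ be a holomorphic modular form of weight $w$, cuspidal if $w\geq1$. Put $g^*(\tau)=\int_{-\bar\tau}^{i\infty}g(z)(z+\tau)^{w-2}dz$. A holomorphic function $f$ is a \emph{mixed mock modular form} of weight $k\in\frac12\Z$ if some finite sum $f+\sum h_jg_j^*$ transforms with weight $k$ under a subgroup of finite index and grows at most exponentially at the cusps. Here $g_j$ is as above, of weight $w_j$, and $h_j$ is a weakly holomorphic modular form of weight $k+w_j-2$. The sum may be empty.
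\hfill$\oslash$
\end{defn}

Let $\cL$ be the ring of Laurent series in some $q^{1/N}$ that have polynomially bounded coefficients, and whose value at $q=\exp(-t)$ has an asymptotic expansion in integral powers of some $t^{1/N}$ as $t\to0^+$. No logarithms are allowed.

\begin{lemma}\label{lem:analytic}
\begin{enumerate}
\item The almost modular functions form a ring, which contains $\cR$ and the rational functions of $q^{1/N}$.
\item Let $f_1,\dots,f_n\in\cR$ be linearly independent over $\CC$. Then they are linearly independent over $\CC(q^{1/N})$.
\item If $f\in\cP$ is almost modular and has polynomially bounded coefficients, then $f\in\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\sum s_iu_i=0$, where the $u_i\in\cP$ are linearly independent with common period $N$. Then every $\hat s_i$ is zero. Otherwise, replacing $\tau$ by $\tau+mN$ and letting $m\to\infty$, the leading coefficients would give a linear relation among the $u_i$. So \eqref{eq:almost} defines a ring homomorphism
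\[
\sigma(f)=\sum\hat s_i\otimes u_i\in\KK\otimes\cP .
\]
If $R\neq0$ is a rational function of $q^{1/N}$, its value at $-1/\tau$ is meromorphic at $\tau=\infty$. Hence $R$ is almost modular, and $\sigma(R)=\hat R\otimes1$ with $\hat R\neq0$.

Call a finite dimensional space $V\subset\cP$ of almost modular functions \emph{stable} if the $\KK$-span of $\sigma(V)$ is $\KK\otimes V$. Sums and products of stable spaces are stable, and so is the span of $1$ and $E_2$.

Let $f$ be as in Definition \ref{def:mock}. The substitution $z\mapsto-1/z$ in the integrals $g_j^*$ gives
\[
f(-1/\tau)=\tau^k\Big(\tilde f+\sum\tilde h_j\,p_j\Big),\qquad p_j=\int_0^{i\infty}\tilde g_j(z)(z+\tau)^{w_j-2}dz .
\]
Here $\tilde g_j,\tilde h_j$ are constant multiples of the transforms of $g_j,h_j$, and $\tilde f$ is the mixed mock modular form for which $\tilde f+\sum\tilde h_j\tilde g_j^*$ is the transform of $f+\sum h_jg_j^*$. We have $p_j\in\cS$. Indeed, the constant term of $\tilde g_j$ contributes a multiple of $\tau^{w_j-1}$. The rest of $\tilde g_j$ is integrable at $0$ and decays exponentially, so we may expand $(z+\tau)^{w_j-2}$ in $z$ by Taylor's formula, using $|\tau|\leq|z+\tau|\leq|\tau|+|z|$. Transforming twice returns $f$ up to a constant. Therefore $f,\tilde f,h_j,\tilde h_j$ span a stable space.

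Thus every finite subset of $\cR$ lies in a stable space $V$, which proves (1). The map $\sigma$ sends a basis of $V$ to a $\KK$-basis of $\KK\otimes V$. Applying $\sigma$ to a relation $\sum R_if_i=0$ now proves (2).

For (3), note that $f(-1/\tau)$ is bounded by a power of $|\tau|$ on a half plane $\operatorname{Im}\tau\geq y_0$. By \eqref{eq:almost} we have there
\[
f(-1/\tau)=\sum_{n=0}^m s_n(\tau)q^{-n/N}+O\big(|\tau|^M|q|^{1/N}\big),\qquad s_n\in\cS .
\]
Suppose that $m>0$. Multiplying by $q^{(m-1)/N}$ shows that $s'=s_mq^{-1/N}$ is polynomially bounded. Hence $s_m$ decays exponentially on the imaginary axis, and $\hat s_m=0$. Then $\tau^js'$ is bounded on the line $\operatorname{Im}\tau=y_0$ for every $j$. By the Phragm\'en--Lindel\"of principle it is bounded on the whole half plane. So $s'\in\cS$, and we can absorb it into $s_{m-1}$. We thus reduce to $m=0$, and then take $\tau=2\pi i/t$.
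\end{proof}

Next we count chains of ideals. Let $(\O,\m)$ be the local ring of a smooth surface at a point $p$, and let $f_1,\dots,f_{r-1}\in\O$ be nonzero, with divisors $D_i$. Let $P\supset Q$ be the weight and root lattices of $\mathfrak{sl}_r$, with roots of square length 2. Let $\omega_i$ be the fundamental weights, $\rho=\sum\omega_i$, and $W$ the Weyl group. We record the $D_i$ as one divisor $\D=\sum\omega_iD_i$ whose coefficients are dominant weights. Define
\[
F(\D)=\int q^{\sum\dim\O/I_i}\,d\chi,\qquad G(\D)=(q)_\infty^r\,F(\D),
\]
where the integral is over the ideals $I_1,\dots,I_r$ of finite colength with $f_iI_i\subset I_{i+1}$. For normal crossings the answer is a known character formula (see \cite{FFJMM}), whose short proof we recall.

\begin{lemma}\label{lem:node}
Let $B,B'$ be transverse smooth curve germs, and let $\alpha,\beta$ be strictly dominant weights. Then
\[
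G\big((\alpha-\rho)B+(\beta-\rho)B'\big)=\sum_{w\in W}\sgn(w)\,q^{(\alpha,\beta)-(\alpha,w\beta)} .
\]
\end{lemma}

\begin{proof}
Represent $\alpha,\beta$ by integers $a_1>\dots>a_r\geq0$ and $b_1>\dots>b_r\geq0$. In formal coordinates adapted to $B,B'$, the condition on the ideals is
\[
x^{a_i}y^{b_i}I_i\subset xy\cdot x^{a_{i+1}}y^{b_{i+1}}I_{i+1}.
\]
By the torus action we only need to count monomial ideals. The staircase of $x^ay^bI$ is a lattice path from $(a,\infty)$ to $(\infty,b)$, and the condition says that the $r$ paths are disjoint. In a large square $[0,n]^2$ the area under such a path is $n(a+b)-ab+\dim\O/I$. Applying the Lindstr\"om--Gessel--Viennot lemma and letting $n\to\infty$, we get $F=q^{\sum a_ib_i}\det(q^{-a_ib_j})/(q)_\infty^r$.
\end{proof}

We reduce the general case to this one by blowing up, following the strategy of Maulik \cite{Mau}. Let $\pi$ be the blow-up at $p$, with exceptional curve $E$. On the blow-up, define $F_E$ in the same way as $F$, using the ideals of the finite subschemes supported on $E$. We set $F_E=0$ if some coefficient of the divisor is not dominant. Put $\Theta_Q=\sum_{\kappa\in Q}q^{|\kappa|^2/2}$. The next lemma is a local form of Toda's blow-up formula \cite{Tod15}. The pairs of modules in its proof are modelled on the perverse coherent sheaves of Nakajima and Yoshioka \cite{NY}.

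\begin{lemma}\label{lem:blowup}
$\displaystyle \frac{\Theta_Q}{(q)_\infty^r}\,F(\D)=\sum_{\kappa\in Q}q^{|\kappa|^2/2}\,F_E\big(\pi^*\D+(\kappa+\rho)E\big).$
\end{lemma}

\begin{proof}
Let $V=\O^r$, and let $\phi$ be the endomorphism that maps the $i$-th summand to the next one by $f_i$ and kills the last. Put
\[
T(y)=\int q^{\dim V/M}\,y^{\dim M/M'}\,d\chi ,
\]
integrated over the submodules $M'\subset M\subset V$ of finite colength with $\m M\subset M'$ and $\phi M'\subset M$.

Fix a submodule $L\subset V$ of finite colength, and put
\[
g=\dim L/\m L,\qquad d=\dim(L+\phi L)/L=\dim L/(L\cap\phi^{-1}L).
\]
The socle $(L:\m)/L$ has dimension $\dim\operatorname{Tor}_1(L,\CC)=g-r$. The pairs with $M=L$ are given by the vector spaces between $\m L$ and $L\cap\phi^{-1}L$. The pairs with $M'=L$ are given by the vector spaces between $L+\phi L$ and $(L:\m)$. Both kinds exist exactly when $\m\phi L\subset L$. In that case the first kind contributes $q^{\dim V/L}y^d(1+y)^{g-d}$ to $T(y)$, and the second contributes $q^{\dim V/L}y^d(1+y)^{g-r-d}$ to $T(qy)$. Hence $T(y)=(1+y)^rT(qy)$, and
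\begin{equation}\label{eq:T}
T(y)=T(0)\prod_{n\geq0}(1+q^ny)^r=T(0)\Big(\sum_{n\geq0}\frac{q^{\binom n2}y^n}{(1-q)\cdots(1-q^n)}\Big)^r .
\end{equation}

Let $\CC^*$ act with weight $i$ on the $i$-th summand of $V$. The fixed pairs are $M=\bigoplus I_i$, $M'=\bigoplus I_i'$ with $\m I_i\subset I_i'\subset I_i$ and $f_iI_i'\subset I_{i+1}$. In particular $T(0)=F(\D)$. Now take the coefficient of $y^{r(k+1)}$ in \eqref{eq:T}, divide by $q^{r\binom{k+1}2}$, and let $k\to\infty$. The right side tends to $F(\D)\Theta_Q/(q)_\infty^r$.

On the left side write $\dim I_i/I_i'=k_i+1$ and $k_i=k+\kappa_i$, so that $\kappa\in Q$. An ideal of order $o$ has colength at least $\binom{o+1}2$, and by the Hilbert--Burch theorem it needs at most $o+1$ generators. So $I_i$ has colength $\binom{k_i+1}2+n_i$ with $n_i\geq0$, and the pair is counted with the exponent $|\kappa|^2/2+\sum n_i$. If this exponent is fixed and $k\gg0$, then $n_i<k_i$. It follows that $I_i$ has order $k_i$, that it needs exactly $k_i+1$ generators, and that $I_i'=\m I_i$.

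We claim that for $n<k$ the map $Y\mapsto\pi_*\I_Y(-kE)$ is a bijection from the subschemes of length $n$ supported on $E$ to the ideals of order $k$ and colength $\binom{k+1}2+n$ that need $k+1$ generators.

A subscheme $Y$ of length $n$ imposes independent conditions on the sections of $\O(-jE)$ for $j\geq n-1$. So $\I_Y(-kE)$ is relatively $0$-regular. It is therefore generated by $I=\pi_*\I_Y(-kE)$, and $\m I=\pi_*\I_Y(-(k+1)E)$. This gives the stated order, colength and number of generators, and shows that the map is injective.

Conversely, let $I$ be such an ideal. Its Hilbert--Burch matrix has entries in $\m$. Dividing them by the equation of $E$, we get a matrix whose maximal minors cut out a finite scheme $Y$, and hence an exact sequence
\[
0\to\O(E)^k\to\O^{k+1}\to\I_Y(-kE)\to0 .
\]
Since $R\pi_*\O(E)=\O$, we get $R\pi_*\I_Y(-kE)=I$, and then $|Y|=n$. This proves the claim.

Under this bijection the condition $f_i\m I_i\subset I_{i+1}$ becomes
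\[
\I_{Y_i}\big(-\pi^*D_i-(\kappa_i-\kappa_{i+1}+1)E\big)\subset\I_{Y_{i+1}},
\]
which gives the right side of the lemma.
\end{proof}

\begin{prop}\label{prop:poly}
$G(\D)/G(0)$ is a polynomial in $q$.
\end{prop}

\begin{proof}
All linear combinations in this proof are finite, with coefficients in $\Q[q^{\pm1/2r}]$. For $\lambda,\lambda'\in P$, a \emph{kernel of type $(\lambda,\lambda')$} is a function $\cK(\alpha,\beta)$ on $P\times P$ which is $W$-antisymmetric in each variable and is a linear combination of the functions
\[
q^{-(\alpha,w\beta)-(u,\alpha)-(v,\beta)},\qquad w\in W,\quad u\in\lambda+Q,\quad v\in\lambda'+Q .
\]
Let $B,B'$ be transverse smooth germs, neither contained in the support of $\D$. Put $\lambda=\D\cdot B$ and $\lambda'=\D\cdot B'$. We show that there is a kernel $\cK$ of type $(\lambda,\lambda')$ such that, for all strictly dominant $\alpha,\beta$,
\begin{equation}\label{eq:kernel}
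G\big(\D+(\alpha-\rho)B+(\beta-\rho)B'\big)=q^{(\alpha,\beta)+(\lambda,\alpha)+(\lambda',\beta)}\,\cK(\alpha,\beta).
\end{equation}
Assume this, and put $\alpha=\rho$. An antisymmetric exponential sum is divisible by the Weyl denominator. So by Lemma \ref{lem:node} we obtain
\begin{equation}\label{eq:one}
G\big(\D+(\beta-\rho)B'\big)=G\big((\beta-\rho)B'\big)\,q^{(\lambda',\beta)}\,\Pi(\beta),
\end{equation}
where $\Pi$ is a symmetric linear combination of the $q^{-(v,\beta)}$ with $v\in\lambda'+Q$. Taking $\beta=\rho$ then proves the proposition.

We prove \eqref{eq:kernel} by induction on the number of blow-ups needed to give $\D\cup B\cup B'$ normal crossings. If none is needed, then $\D=0$ and Lemma \ref{lem:node} applies. Otherwise let $m\in P$ be the multiplicity of $\D$ at $p$, and apply Lemma \ref{lem:blowup} to the divisor in \eqref{eq:kernel}. The coefficient of $E$ is $\gamma-\rho$, where $\gamma=m+\alpha+\beta+\kappa$.

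The series $F_E$ is a product over the strata of $E$ of the local series, each raised to the Euler characteristic of its stratum. At the two points where $E$ meets the strict transforms of $B$ and $B'$, the induction hypothesis gives kernels $\cK_0(\alpha,\gamma)$ and $\cK_\infty(\gamma,\beta)$. The rest of $E$ has Euler characteristic zero. At each of its points that lies on the strict transform of $\D$, formula \eqref{eq:one} holds with $E$ in place of $B'$. For a normal crossing this is Lemma \ref{lem:node}. In the other cases it follows by induction, since adding a general smooth germ does not change the number of blow-ups needed. Let $\Pi(\gamma)$ be the product of the resulting symmetric functions.

The strict transform of $\D$ has intersection numbers $m$, $\lambda-m$, $\lambda'-m$ with $E$ and with the strict transforms of $B$, $B'$. Collecting the powers of $q$, we find that \eqref{eq:kernel} holds with
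\[
\cK(\alpha,\beta)=\frac{q^{(|m|^2+|\alpha|^2+|\beta|^2)/2}}{r!\;\Theta_Q}\sum_{\gamma\in m+\alpha+\beta+Q}q^{|\gamma|^2/2}\,\cK_0(\alpha,\gamma)\,\Pi(\gamma)\,\cK_\infty(\gamma,\beta).
\]
We have extended the sum from the strictly dominant $\gamma$ to all $\gamma$, since the summand is symmetric and vanishes on the walls.

This formula defines $\cK$ on $P\times P$, and it is antisymmetric in each variable. Every term of $\cK_0\Pi\cK_\infty$ is a multiple of $q^{-(u,\alpha)-(v,\beta)-(z,\gamma)}$, where
\[
u\in\lambda-m+Q,\qquad v\in\lambda'-m+Q,\qquad z=w\alpha+w'\beta+m'
\]
for some $w,w'\in W$ and $m'\in m+Q$. Since $z$ lies in the coset over which $\gamma$ runs, we have $\sum_\gamma q^{|\gamma|^2/2-(z,\gamma)}=\Theta_Q\,q^{-|z|^2/2}$. So $\Theta_Q$, $|\alpha|^2$ and $|\beta|^2$ cancel, and $\cK$ is a kernel of type $(\lambda,\lambda')$.
\end{proof}

By Lemma \ref{lem:node} we have $G(0)=\prod_{i<j}(1-q^{j-i})$. For $r=2$ this is $1-q$.

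\begin{cor}\label{cor:global}
Let $L=(L_1,\dots,L_{r-1})$ be line bundles on $S$. Integrating over all finite subschemes $Y_1,\dots,Y_r\subset S$, we have
\[
\int q^{\sum|Y_i|}\prod_{i=1}^{r-1}\hom(\I_{Y_i},\I_{Y_{i+1}}\otimes L_i)\,d\chi=\frac{G(0)^e}{(q)_\infty^{re}}\,R_L(q).
\]
Here $R_L$ is a rational function whose poles are roots of unity different from $1$, and $R_L(0)=\prod h^0(L_i)$.
\end{cor}

\begin{proof}
The left side counts the tuples $(D_i,Y_i)$ with $D_i\in|L_i|$ and $\I_{Y_i}(-D_i)\subset\I_{Y_{i+1}}$. For fixed $\D$ the count is $\prod F(\D_p)^{\chi(\Sigma)}$. The product is over the strata $\Sigma$ of $S$ defined by the support of $\D$ and its singular points, and $\D_p$ is the germ at a point $p\in\Sigma$. Hence
\[
R_L=\int_{\prod|L_i|}\ \prod_\Sigma\big(G(\D_p)/G(0)\big)^{\chi(\Sigma)}\,d\chi .
\]
The singular points contribute polynomials, by Proposition \ref{prop:poly}. On a 1-dimensional stratum, Lemma \ref{lem:node} and the Weyl denominator formula express $G(\D_p)/G(0)$ as a product of factors $(1-q^a)/(1-q^b)$ with $a,b>0$. So the integrand is rational, has only the stated poles, and has constant term 1. By Lemmas \ref{lem:node} and \ref{lem:blowup}, $G(\D_p)$ depends only on the combinatorial type of an embedded resolution, with its multiplicities. Only finitely many types occur in a bounded family, so the integrand takes finitely many values.
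\end{proof}

We can now compare $Z$ and $\tZ$. The group $\CC^*$ acts on $\N_H$ by scaling $\phi$. A fixed point has a grading, unique up to shift, for which $\phi$ has degree 1 \cite{TT1,GSY}. Its nonzero pieces occupy consecutive degrees, and we call the sequence of their ranks its \emph{type}. The fixed points of type $(r)$ form $\M_H$. Stability can be tested on graded subsheaves, because the maximal destabilizing subsheaf is unique.

\begin{prop}\label{prop:rank3}
Formula \eqref{eq:main} holds on every simply connected surface with $K\cdot H=1$, provided that $c\cdot H\equiv-1\pmod3$. The poles of $R$ lie at $0$ and at roots of unity.
\end{prop}

\begin{proof}
After twisting by a multiple of $K$ we may assume that $c\cdot H=-1$. Stability then means that every invariant subsheaf of rank 1 or 2 has negative degree.

\emph{Type $(2,1)$.} Here $\phi\colon\cE\to\cB\otimes K$ is nonzero and $b=\deg\cB\leq-1$. The kernel of this map has degree at least $(-1-b)-(b+1)\geq0$. So this type does not occur.

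\emph{Type $(1,1,1)$.} Stability depends only on the first Chern classes of the three pieces. The first piece has degree at least $0$ and the last has degree at most $-1$. So the zero divisors of the two components of $\phi$ have total degree at most 1, and only finitely many classes occur. By Corollary \ref{cor:global}, this type contributes to $R/\eta^{3e}$.

\emph{Type $(1,2)$.} Here $\phi\colon\cA\to\cE\otimes K$ is nonzero. Let $\cB\otimes K$ be the saturation of its image, so that we have an extension
\begin{equation}\label{eq:ext}
0\to\cB\to\cE\to\cC\to0 .
\end{equation}
Write $\cA=\I_{Y_1}(A)$, $\cB=\I_{Y_2}(B)$ and $\cC=\I_{Y_3}(C)$. Stability gives $A\cdot H\geq0$ and $B\cdot H\leq-1$, while $B+K-A$ is effective. Therefore
\[
A=B+K,\qquad Y_2\subset Y_1,\qquad A\cdot H=C\cdot H=0,\qquad B\cdot H=-1 .
\]
The class $\zeta=C-B$ determines $A,B,C$, and it runs over the set in Theorem \ref{thm:3}. The discriminant is
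\[
\Delta=\tfrac13(K\zeta-K^2-\zeta^2)+|Y_1|+|Y_2|+|Y_3| .
\]

The subsheaves $\cE$ and $\cA\oplus\cB$ have degree $-1$. So the only remaining stability condition is that $\cE$ has no subsheaf of rank 1 and degree at least $0$. Such a subsheaf would embed in $\cC$ with finite colength. Hence the Higgs sheaf is unstable exactly when \eqref{eq:ext} splits outside a finite set. A map to the line bundle $B$ extends across points, so this happens exactly when the extension class lies in
\[
U=\ker\big(\Ext^1(\cC,\cB)\to\Ext^1(\cC,B)\big)\cong\Hom(\I_{Y_3},\O_{Y_2}).
\]
The isomorphism holds because $\Hom(\cC,B)=0$. Thus the fixed points with given $\zeta,Y_1,Y_2,Y_3$ form the variety $\P\Ext^1(\cC,\cB)\setminus\P U$.

Let $\ell$ be the colength of the ideal $(\I_{Y_3}:\I_{Y_2})$. Serre duality gives $\Ext^1(\I_{Y_3},\O_{Y_2})\cong\Hom(\O_{Y_2},\O_{Y_3})^*$, which has dimension $|Y_3|-\ell$. By Riemann--Roch and Serre duality,
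\begin{align*}
\dim U&=|Y_2|+|Y_3|-\ell,\\
\dim\Ext^1(\cC,\cB)&=|Y_2|+|Y_3|-\chi(\O_S(-\zeta))+\hom(\I_{Y_2},\I_{Y_3}(K+\zeta)).
\end{align*}
So our variety has Euler characteristic
\begin{equation}\label{eq:three}
\ell-\chi(\O_S(-\zeta))+\hom(\I_{Y_2},\I_{Y_3}(K+\zeta)).
\end{equation}

We integrate \eqref{eq:three} against $q^{\sum|Y_i|}$ over the triples with $Y_2\subset Y_1$. Since $(K+\zeta)\cdot H=2$, the last term vanishes for all but finitely many $\zeta$. By Corollary \ref{cor:global} with $L=(\O,K+\zeta)$, it contributes to $R/\eta^{3e}$. The middle term is constant, and the integral of $1$ is $(1-q)^e/(q)_\infty^{3e}$.

It remains to integrate $\ell$. First suppose that the $Y_i$ are supported at one point, where we may restrict to monomial ideals. Then $\ell$ is the number of pairs $a,b\geq1$ with $x^{a-1}y^{b-1}\I_{Y_2}\not\subset\I_{Y_3}$. Apply Lemma \ref{lem:node} to the sequences $(a+1,a,0)$ and $(b+1,b,0)$. It shows that the triples for which the inclusion does hold are counted by
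\[
\big(1-q-q^{ab}-q^{(a+1)(b+1)}+q^{ab+a+1}+q^{ab+b+1}\big)/(q)_\infty^3 .
\]
All triples are counted by $(1-q)/(q)_\infty^3$. So the local integral of $\ell$ is
\[
\sum_{a,b\geq1}\frac{q^{ab}+q^{(a+1)(b+1)}-q^{ab+a+1}-q^{ab+b+1}}{(q)_\infty^3}=\frac{2(1-q)\dd(q)-q}{(q)_\infty^3}.
\]
Since $\ell$ is additive over the points of $S$, the global integral of $u^\ell$ is the $e$-th power of the local one. Differentiating at $u=1$, we find that the global integral of $\ell$ is
\[
e\,\frac{(1-q)^e}{(q)_\infty^{3e}}\Big(2\dd(q)-\frac q{1-q}\Big).
\]
Summing over $\zeta$ gives \eqref{eq:main}.
\end{proof}

We must show that $\tZ$ cannot cancel the term $\dd(q)$. For this we extend the definition of $\tZ^H_{r,c}$ to all $(r,c)$, replacing $\chi(\N_H)$ by Joyce's rational invariant of the $\mu$-semistable nilpotent Higgs sheaves, without Behrend weights. As in \cite{Tod15}, we also allow $H$ to be the pullback of an ample class under the blow-up of a point. The series depends only on $c$ modulo $r$. We use three known results.

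\begin{enumerate}[(W1)]
\item \emph{Wall-crossing} (\cite[Theorems 4.8 and 6.28]{Joy}; the Calabi--Yau condition enters through Serre duality, which holds for compactly supported sheaves on $X$). We have
\[
\tZ^H_{r,c}=\sum_{(r_1,c^1)+\dots+(r_n,c^n)=(r,c)}p(v)\,q^{N(v)}\prod_{i=1}^n\tZ^{H'}_{r_i,c^i},
\]
where $v_i=c^i/r_i-c/r$ and $N(v)=-\frac12\sum r_iv_i^2$. The coefficient $p(v)$, which we symmetrize in the summands, is a linear combination of products of the Euler pairings $K\cdot(r_jc^i-r_ic^j)$. The combination depends only on the ordering of the $H$-slopes and of the $H'$-slopes of the partial sums. The formula is obtained by crossing the walls on the segment $H_t=(1-t)H'+tH$ one at a time. It requires that each class have only finitely many decompositions into semistable classes along the segment, which we check below.

\item \emph{Blow-up} (\cite[Section 1.3]{Tod15}). If $\pi$ is the blow-up of a point and $L$ is ample, then $\tZ^{\pi^*L}_{r,c}=\eta^{-r}\,\theta\,\tZ^L_{r,\pi_*c}$. Here $\theta=\sum q^{|\kappa|^2/2}$, summed over the coset of $Q$ in $P$ given by the degree of $c$ on the exceptional curve.

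\item \emph{K3 surfaces} (conjectured in \cite{Tod12}, proved in \cite{MT}). On a K3 surface, the invariant of a Mukai vector $\mathbf v$ is
\[
\sum_{k\mid\mathbf v}k^{-2}\,\chi\big(\hilb^{(\mathbf v/k)^2/2+1}\big).
\]
It does not depend on the stability condition, since the Euler pairing vanishes.
\end{enumerate}

Let $r\leq3$, and fix a Euclidean norm on $\Pic S\otimes\mathbb R$. On a single wall the $v_i$ are orthogonal to $H_t$. By the Hodge index theorem and the compactness of the segment, there is then an $\epsilon>0$, independent of the wall, with
\begin{equation}\label{eq:positive}
N(v)\geq\epsilon\sum r_i\|v_i\|^2 .
\end{equation}
Both sides are additive under successive decompositions. Hence \eqref{eq:positive} holds whenever $p(v)\neq0$ in (W1).

On a wall we have $\Delta=N(v)+\sum\Delta_i$. So for the finiteness required in (W1) it suffices to bound $\Delta$ from below in ranks 1 and 2. In rank 1 we have $\Delta\geq0$. Suppose that a semistable Higgs sheaf of rank 2 has $\Delta<0$. Bogomolov's theorem \cite[Section 7.3]{HL} gives a saturated subsheaf $\I_Y(A)$ such that $\xi=2A-c$ lies in the positive cone and $\xi^2\geq-4\Delta$. This subsheaf is not $\phi$-invariant, so $K-\xi$ is effective. Then $0<\xi\cdot H_t\leq K\cdot H_t$, and hence $-4\Delta\leq(K\cdot H_t)^2/H_t^2$.

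\begin{prop}\label{prop:nolog}
For $S$ as in Theorem \ref{thm:3} we have $\eta^{3e}\tZ^H_{3,c}\in\cL$.
\end{prop}

\begin{proof}
Let $H'$ be the pullback of an ample class on the K3 surface. By (W3) and G\"ottsche's formula \cite{Got90}, the rank $r$ series of the K3 surface is a linear combination of the functions $\eta((k\tau+j)/d)^{-24}$ with $kd=r$. The modular group permutes these functions up to constants and automorphy factors, and their poles at $q=0$ have order at most $r$. As $e=25$, it follows from (W2) that $\eta^{re}\tZ^{H'}_{r,c}$ is a holomorphic modular form for all $r$ and $c$. In particular it lies in $\cL$.

By (W1), it now suffices to show that $\cL$ contains each sum $\sum p(v)q^{N(v)}$ of the following kind. The vector $v$ runs over the points of a rational lattice coset that lie in a relatively open rational polyhedral cone, $p$ is a polynomial, and \eqref{eq:positive} holds at those points where $p\neq0$.

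Unless all the terms vanish, the rays through the points with $p\neq0$ are dense in the cone. So \eqref{eq:positive} holds on the closed cone, and the coefficients of the sum grow polynomially. Subdivide the cone into simplicial cones and split $p$ into homogeneous parts. At $q=\exp(-t)$ the sum becomes a finite sum of expressions
\[
t^{-j/2}\sum_{n\in\Z_{\geq0}^d}f\big(\sqrt t\,(n+a)\big),
\]
where $f$ is smooth on the closed orthant and all its derivatives decay rapidly there. The Euler--Maclaurin formula, applied in each variable, gives an asymptotic expansion in powers of $\sqrt t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Stratifying by the double dual shows that $Z^H_{3,c}$ is $(q)_\infty^{-3e}$ times the corresponding series for locally free sheaves. Dualizing, we get $Z^H_{3,c}=Z^H_{3,-c}$. So we may assume that $c\cdot H\equiv-1\pmod3$. The class $K$ is that of the exceptional curve, so $K\cdot H=1$, and \eqref{eq:main} holds by Proposition \ref{prop:rank3}.

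The classes $\zeta$ form a coset of a lattice in $H^\perp$, and this coset is nonempty because $K\cdot H=1$. The lattice is negative definite, of some rank $n$. Hence $\vartheta=\sum_\zeta q^{(K\zeta-K^2-\zeta^2)/3}$ is asymptotic to a positive multiple of $t^{-n/2}$. By the last paragraph of the previous proof, this sum lies in $\cL$, also with a polynomial weight inserted. Together with Proposition \ref{prop:nolog}, this gives
\[
\eta^{3e}Z^H_{3,c}+2e\,(1-q)^e\,\vartheta\,\dd(q)\in\cL .
\]
In particular $\eta^{3e}Z^H_{3,c}$ has polynomially bounded coefficients.

Suppose that $Z^H_{3,c}$ is almost modular. Then $\eta^{3e}Z^H_{3,c}\in\cL$ by Lemma \ref{lem:analytic}, and so $(1-q)^e\vartheta\,\dd(q)\in\cL$. But $\dd(\exp(-t))\sim t^{-1}\log(1/t)$. So this series is asymptotic to a positive multiple of $t^{e-1-n/2}\log(1/t)$, a contradiction.
\end{proof}

\begin{example}
Take a quartic surface whose Picard group is generated by the hyperplane class $L$, and blow up a general point. The class $H=L-E$ is ample, because projection from the point is a finite map to $\P^2$. Let $c=-L$. Then $\zeta=aL+(1-4a)E$ with $a\equiv2\pmod3$.

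The tangent hyperplane section is irreducible, of class $L-2E$ and degree 2. Intersecting with it shows that $E$ is the only curve of degree 1, and that no $K+\zeta$ is effective. Type $(1,1,1)$ would then require $c\equiv-E\pmod 3$. So $R=0$, and
\[
Z^H_{3,c}=\tZ^H_{3,c}-\frac{(1-q)^{25}}{\eta^{75}}\sum_{a\equiv2\,(3)}\Big(50\,\dd(q)-\frac{25q}{1-q}+6a^2-6a-1\Big)q^{\frac{12a^2-4a+1}3}.
\]
The first correction comes from $a=-1$ and $c_2=7$. It is the Euler characteristic of the fixed component $\P H^1(L-5E)=\P^{10}$.
\hfill$\oslash$
\end{example}

\section{Proof of Theorem \ref{thm:2} and Corollary \ref{cor:all}}

Let $S$ be any simply connected projective surface, and let $c\cdot H$ be odd. Throughout this section $\xi$ runs over $c+2\Pic S$. With $R_L$ as in Corollary \ref{cor:global} for $r=2$, put
\[
R^H=\sum_{\xi\cdot H>0}q^{-\xi^2/4}\,R_{K-\xi}(q).
\]
A term is nonzero only if $K-\xi$ is an effective class of degree less than $K\cdot H$, so the sum is finite. Thus $R^H$ is a rational function of $q^{1/4}$, regular at $q^{1/4}=1$. Each nonzero term has a positive leading coefficient. Hence $R^H=0$ if and only if condition (3) of Theorem \ref{thm:2} holds.

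\begin{prop}\label{prop:rank2}
\begin{enumerate}
\item $Z^H_{2,c}=\tZ^H_{2,c}-(1-q)^e\,\eta^{-2e}R^H$.
\item Let $H'$ be ample, or the pullback of an ample class under the blow-up of a point, with $c\cdot H'$ odd. Then $\tZ^H_{2,c}-\tZ^{H'}_{2,c}$ is a mixed mock modular form of weight $\frac12\operatorname{rk}\Pic S+1-e$.
\end{enumerate}
\end{prop}

\begin{proof}
A fixed point of type $(1,1)$ is a nonzero map $\I_{Y_1}(A)\to\I_{Y_2}(B+K)$, up to scale, with $A+B=c$. Put $\xi=A-B$. The fixed point is stable if and only if $\xi\cdot H>0$, and its discriminant is $-\xi^2/4+|Y_1|+|Y_2|$. So (1) follows from Corollary \ref{cor:global}.

In rank 2 the formula (W1) reads
\[
\tZ^H_{2,c}-\tZ^{H'}_{2,c}=-\frac1{4\eta^{2e}}\sum_\xi\big(\sgn(\xi\cdot H)-\sgn(\xi\cdot H')\big)(K\cdot\xi)\,q^{-\xi^2/4}.
\]
Up to a constant, the sum is the derivative at $z=0$, in the direction $K$, of the indefinite theta function attached to $H$ and $H'$. Zwegers \cite[Chapter 2]{Zwe} completes this theta function to a Jacobi form of weight $\frac12\operatorname{rk}\Pic S$, by replacing the signs with error functions. The completion is odd in $z$, so its derivative at $z=0$ is modular, of weight one higher.

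Now split $\xi$ along $H$ and $H^\perp$, and likewise for $H'$. The terms added in the completion become a finite sum of products $hg^*$. Here $h$ is a theta series of $H^\perp$ or $H'^\perp$ with a constant or linear weight, and $g$ is a unary theta series of weight $1/2$ or $3/2$ respectively. This proves (2).
\end{proof}

\begin{lemma}\label{lem:rational}
If $S$ is rational, then $\tZ^H_{2,c}$ is a mixed mock modular form of weight $-e/2$.
\end{lemma}

\begin{proof}
The lattice $\Pic S$ is unimodular of rank $e-2$. So every $c\notin2\Pic S$ has odd degree for some ample $H$. By Proposition \ref{prop:rank2}(2), the assertion depends only on the pair $(S,c)$. The theta series in (W2) is $\sum q^{n^2}$ or $\sum q^{(n+1/2)^2}$, and neither vanishes on the upper half plane. Hence, for the blow-up $\pi\colon S'\to S$ of a point and a class $c'$ with $\pi_*c'\notin2\Pic S$, the assertions for $(S',c')$ and $(S,\pi_*c')$ are equivalent.

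Blow up $S$ until it dominates $\P^2$, and then blow up three general points, with exceptional curves $E_1,E_2,E_3$. The Cremona transformation centred at these points gives a second birational morphism to $\P^2$, which maps $E_1$ to a line. So either the pullback of $c$ or its sum with $E_1$ pushes forward to an odd class on this $\P^2$. We are reduced to $S=\P^2$ with $c$ odd. There $\tZ=Z$ by \cite[Lemma 2.1]{GS}, and Klyachko \cite{Kly} proved that
\[
Z=3\,\eta^{-6}\sum_{n\geq1}\mathsf H(4n-1)\,q^{n-1/4},
\]
where $\mathsf H$ is the Hurwitz class number. By Zagier \cite{Zag}, this is a mixed mock modular form of weight $-3/2$.
\end{proof}

\begin{lemma}\label{lem:trinomial}
Let $R$ be a rational function of $q^{1/4}$, regular at $q^{1/4}=1$. Suppose that
\[
(1-q)^e\eta^{-2e}R=f_0+q^{a_1}f_1+q^{a_2}f_2
\]
with $f_i\in\cR$ and $a_i\in\Q$. Then $R=0$.
\end{lemma}

\begin{proof}
Expand the $f_i$ in a $\CC$-basis of $\cR$ containing $\eta^{-2e}$. By Lemma \ref{lem:analytic}(2) we get $(1-q)^eR=b_0+b_1q^{a_1}+b_2q^{a_2}$ with $b_i\in\CC$. The left side vanishes at $q=1$ to order at least $e\geq3$. A nonzero sum of three monomials vanishes there to order at most 2.
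\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Proposition \ref{prop:rank2}(1) and Lemma \ref{lem:rational} show that $Z^H_{2,c}$ is almost modular, and that (3) implies (1). Clearly (1) implies (2). If (2) holds, then $R^H=0$ by Lemma \ref{lem:trinomial}, and this is (3).

Suppose that (4) fails. By Serre duality there are a stable $\F$ and a nonzero $\phi\colon\F\to\F\otimes K$. Since $h^0(K)=h^0(2K)=0$, we have $\phi^2=0$. Write $\ker\phi=\I_{Y_2}(B)$ and $\F/\ker\phi=\I_{Y_1}(A)$, and put $\xi=A-B$. Then $\xi\cdot H>0$ by stability, and $\phi$ gives a nonzero section of $K-\xi$. So (3) fails.

Conversely, let $\xi$ violate (3), and write $c=A+B$ and $\xi=A-B$. Let $Y$ consist of sufficiently many general points. By the Serre construction \cite[Theorem 5.1.1]{HL} there is a locally free extension
\[
0\to B\to\F\to\I_Y(A)\to0 .
\]
A destabilizing line bundle would give a curve of degree less than $\xi\cdot H$ through $Y$, so $\F$ is stable. The composite $\F\to\I_Y(A)\to B\otimes K\to\F\otimes K$ is nonzero. So (4) fails.
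\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
We first treat any surface $S$ with a curve $C$, a divisor $A$ and a nef divisor $N$ such that $A\cdot C$ is odd and $N\cdot C=0<N\cdot K$.

Fix an ample $H_1$. Take $c=K-mC$, with $m>0$ chosen so that $c\cdot A$ is odd and
\[
c\cdot H_1<-(N\cdot K)\,|K\cdot H_1| .
\]
If $s>0$ and $sc$ is integral, then $s\geq1/(N\cdot K)$. Hence $K+sc$ has negative degree and is not effective. On the other hand, $K-c=mC$ is effective.

Since $c\cdot N>0>c\cdot H_1$, the hyperplane $c^\perp$ meets the ample cone. Near a point of the intersection, only finitely many classes $\xi$ contribute to the functions $R^H$. Choose ample divisors $H,H'\in A+2\Pic S$ with $c\cdot H>0>c\cdot H'$, whose rays are close to a general point of the intersection. Then only multiples of $c$ contribute to $R^H-R^{H'}$. By the previous paragraph only positive multiples do, and $c$ is among them. Therefore $R^H\neq R^{H'}$.

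By Proposition \ref{prop:rank2} we have
\[
(1-q)^e\eta^{-2e}(R^H-R^{H'})=\big(\tZ^H_{2,c}-\tZ^{H'}_{2,c}\big)-Z^H_{2,c}+Z^{H'}_{2,c},
\]
and the term in brackets on the right lies in $\cR$. Lemma \ref{lem:trinomial} shows that the conclusion of the corollary holds for at least one of $H$ and $H'$.

It remains to find $C,A,N$. Given any simply connected surface, blow up the base points of a Lefschetz pencil of curves of genus at least 2, and then one more point. Take $N$ to be the fibre class, and $C=A$ the last exceptional curve. On a surface of degree $d\geq5$ in $\P^3$, take $C$ to be the line, $A$ the hyperplane class, and $N=(d-2)A+C$.
\end{proof}

\begin{example}
Let $S$ be the blow-up of $\P^2$ at 13 of the 16 base points of a general pencil of quartics, and let $H$ be the class of their strict transforms. All members of the pencil are irreducible and $H^2=3$, so $H$ is ample. We have $K\cdot H=1$, $K^2=-4$ and $e=16$. For $c=K$ the only class violating (3) is $\xi=K$. Hence
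\[
Z^H_{2,K}=\tZ^H_{2,K}-q\,(1-q)^{16}\,\eta^{-32},
\]
where $\tZ^H_{2,K}$ is a mixed mock modular form of weight $-8$.

The first term of the correction can be seen directly. The nonsplit extensions of $K$ by $\O$ form a $\P^3$ on $X$. On $S$ they only form $\P H^1(-K)=\P^2$.
\hfill$\oslash$
\end{example}

\end{document}
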